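\documentclass[12pt]{amsproc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\im}{im}

\title{Hemisystems of the parabolic quadrics from binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lansdown and Niemeyer that $\Q(2d,q)$ has hemisystems admitting $\Omega_3(q)\cong\PSL_2(q)$ whenever $d\ge 2$ and $q$ is odd. The proof consists of completing a square and one application of the rank--nullity theorem.
\end{abstract}

\maketitle

\section{Introduction}

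Consider a finite incidence structure whose elements are called \emph{points} and \emph{maximals}. A set $H$ of maximals is a \emph{hemisystem} if, for each point $P$, exactly half of the maximals on $P$ belong to $H$. It \emph{admits} a group $B$ if some group of automorphisms isomorphic to $B$ preserves $H$. Part of the interest in hemisystems comes from the strongly regular graphs that they can produce \cite{CDG}.

For the parabolic quadric $\Q(2d,q)$ with $q$ odd, constructions in rank $d=2$ can be found in \cite{BLP}, and Cossidente and Pavese \cite{CPa} gave a family in rank $3$. Lansdown and Niemeyer \cite{LN} were the first to cover every rank. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Lansdown and Niemeyer]\label{main}
Let $q$ be an odd prime power and let $d\ge2$. Then $\Q(2d,q)$ has a group of automorphisms $B=\Omega_3(q)\cong\PSL_2(q)$ which preserves at least $2^m$ hemisystems, where $2m$ is the number of orbits of $B$ on the maximals.
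\end{theorem}

In the arXiv version of \cite{LN}, the exponent is printed as the number of orbits of $B$, rather than half of it. This is a slip: the proof there yields the same $2^m$ hemisystems as ours. We show in Section \ref{sec:remarks} that the statement is false with the printed exponent, and that $2^m$ is the exact number for $d=2$.

The subject began with Segre's example on the Hermitian surface $\mathcal H(3,3^2)$ \cite{Segre}, which Cossidente and Penttila \cite{CPe} extended to all odd $q$. In treating Hermitian spaces of higher rank, Bayens \cite{Bayens} isolated the ``$AB$-Lemma'', which builds hemisystems from a group $A$ and a subgroup $B$ of index two. Later work on hemisystems and regular systems of polar spaces includes \cite{CMPS}.

We use the groups $A$ and $B$ of \cite{LN}, and we also apply the $AB$-Lemma. What changes is the verification of its hypotheses, which is the bulk of \cite{LN}. There it rests on the orbits and stabilisers of $\Omega_3(q)$ and $\Omega_2^\pm(q)$, on normal forms for a basis of a maximal, and on a calculation in four cases. We instead let $2\times2$ matrices of determinant $\pm1$ act on binary quadratic forms. The condition on points then says only that a binary form can be diagonalised. For the condition on maximals, we never choose a basis of a maximal: we show that the kernel and image of $h-1$, for $h\in A\setminus B$, leave no room for an $h$-invariant one.

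\section{Background}

Throughout, $q$ is odd. The facts recalled in the first two subsections are classical; see \cite[Chapter 11]{Taylor}.

\subsection{The quadrics}
For a subspace $T$ of a vector space over $\F_q$ with a quadratic form $\kappa$, let $\nu(T)$ be the largest dimension of a totally singular subspace of $T$. For nondegenerate $T$ this is the Witt index, and it increases by one when a hyperbolic plane is added orthogonally. For each $k\ge1$ there is a nondegenerate space of dimension $2k$ and Witt index $k-1$, called \emph{elliptic}.

A nondegenerate space $V$ of dimension $2d+1$ has Witt index $d$, and is unique up to isometry and rescaling of the form. Its totally singular subspaces of dimensions $1$ and $d$ are the points and maximals of $\Q(2d,q)$. Isometries of $V$ induce automorphisms of the quadric, and only $\pm1$ induce the identity.

\subsection{Binary quadratic forms}\label{sec:binary}
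Let $L=\langle x,y\rangle$ be the space of linear forms over $\F_q$ in two variables, and let $W=\langle x^2,xy,y^2\rangle$. The discriminant
\[
\kappa(ax^2+bxy+cy^2)=b^2-4ac
\]
is a nondegenerate quadratic form on $W$, with $\nu(W)=1$. Each $h\in\mathrm{GL}(L)$ acts on $W$ by substitution, and
\begin{equation}\label{disc}
\kappa(w^h)=\det(h)^2\,\kappa(w)\qquad\text{for all } w\in W.
\end{equation}
In particular, for every basis $X,Y$ of $L$, the subspace $\langle X^2,Y^2\rangle$ is a hyperbolic plane and $XY$ is nonsingular. Only $h=\pm1$ act trivially on $W$. The group induced by $\mathrm{SL}(L)$ is $\Omega(W)$; this is the usual isomorphism $\PSL_2(q)\cong\Omega_3(q)$.

\subsection{The $AB$-Lemma}
We state Bayens' lemma \cite[4.4.1]{Bayens} in terms of stabilisers, as Bamberg, Lee and Swartz do for relative hemisystems \cite[Corollary 4.3]{BLS}, and include the proof.

\begin{lemma}\label{lem:AB}
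Let $A$ be a group of automorphisms of a finite incidence structure, and let $B$ be a subgroup of index two. Suppose that
\begin{enumerate}
\item every point is fixed by some element of $A\setminus B$, and
\item no maximal is fixed by any element of $A\setminus B$.
\end{enumerate}
If $A$ has $m$ orbits on the maximals, then $B$ has $2m$ orbits on them and preserves at least $2^m$ hemisystems.
\end{lemma}

\begin{proof}
By (2), each $A$-orbit on the maximals consists of two distinct $B$-orbits, and every element of $A\setminus B$ interchanges these two. Choose one from each pair, in any of the $2^m$ ways, and let $H$ be their union. Then every element of $A\setminus B$ maps $H$ onto its complement. Given a point $P$, one such element fixes $P$ by (1). It is therefore a bijection from the maximals on $P$ in $H$ to the maximals on $P$ outside $H$.
\end{proof}

\section{Main result}

Let $d\ge2$. Take $W$ as in Section \ref{sec:binary} and an elliptic space $U$ of dimension $2d-2$, so that $\nu(U)=d-2$. Then
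\[
V=W\perp U
\]
is nondegenerate of dimension $2d+1$, and so defines $\Q(2d,q)$. Put
\[
A=\{h\in\mathrm{GL}(L)\mid \det(h)=\pm1\}/\{\pm1\},\qquad B=\mathrm{SL}(L)/\{\pm1\},
\]
acting by substitution on $W$ and trivially on $U$. By \eqref{disc}, $A$ is a group of isometries of $V$. It acts faithfully on the quadric, since no element acts as $-1$ on $U$. The subgroup $B=\Omega(W)\cong\PSL_2(q)$ has index two, and $A\setminus B$ is represented by the $h\in\mathrm{GL}(L)$ of determinant $-1$.

\begin{lemma}\label{lem:points}
Every point is fixed by some element of $A\setminus B$.
\end{lemma}

\begin{proof}
Let the point be $\langle w+u\rangle$, with $w\in W$ and $u\in U$. Completing the square gives $w=aX^2+cY^2$ for some basis $X,Y$ of $L$ and some $a,c\in\F_q$. The substitution $(X,Y)\mapsto(X,-Y)$ has determinant $-1$ and fixes $w+u$.
\end{proof}

\begin{lemma}\label{lem:maximals}
No maximal is fixed by any element of $A\setminus B$.
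\end{lemma}

\begin{proof}
Suppose that $h\in\mathrm{GL}(L)$ has determinant $-1$ and fixes a maximal $M$. Define $\varphi\colon V\to V$ by $\varphi(v)=v^h-v$. The kernel and image of $\varphi|_M$ lie in $M$, so they are totally singular, and rank--nullity gives
\begin{equation}\label{key}
d=\dim M\le\nu(\ker\varphi)+\nu(\im\varphi).
\end{equation}
The eigenvalues of $h$ on $L$ are $\lambda$ and $-\lambda^{-1}$ for some $\lambda\in\F_{q^2}^*$, so its eigenvalues on $W$ are $\lambda^2$, $-1$ and $\lambda^{-2}$.

If $\lambda^2\ne1$, then $\varphi$ is invertible on $W$. Hence $\ker\varphi=U$ and $\im\varphi=W$, and the right side of \eqref{key} is $(d-2)+1$.

If $\lambda^2=1$, then $L$ has a basis $X,Y$ with $X^h=X$ and $Y^h=-Y$. Hence $\ker\varphi=\langle X^2,Y^2\rangle\perp U$ and $\im\varphi=\langle XY\rangle$, and the right side of \eqref{key} is $(d-1)+0$.

Either way $d\le d-1$, a contradiction.
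\end{proof}

Lemmas \ref{lem:points} and \ref{lem:maximals} are the two hypotheses of Lemma \ref{lem:AB}, so Theorem \ref{main} is proved. \qed

\section{Concluding Remarks}\label{sec:remarks}

After rescaling the form, the reflection $\tau$ of \cite{LN} is the substitution $(x,y)\mapsto(x,-y)$. Thus the groups and hemisystems above are exactly those of \cite{LN}. The remarks below concern the exponent in Theorem \ref{main}, and are not needed for its proof.

\begin{remark}[The value of $m$]\label{rem:count}
Each point lies on $N=\prod_{i=1}^{d-1}(q^i+1)$ maximals, and there are $(q^d+1)N$ maximals in all. The projection of a maximal $M$ to $W$ has dimension $d-\dim(M\cap U)\ge2$.

If $M\cap W=0$ and $h\in B$ fixes $M$, then $v^h-v\in M\cap W=0$ for all $v\in M$. So $h$ fixes a $2$-subspace of $W$ vectorwise, and $h=1$ because $B$ contains no reflections. Such maximals therefore lie in regular $B$-orbits, of length $q(q^2-1)/2$.

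Otherwise $M$ contains exactly one of the $q+1$ points of the quadric in $W$. These are permuted transitively by $B$, so suppose that $x^2\in M$. Then $M$ projects onto $W\cap\langle x^2\rangle^\perp=\langle x^2,xy\rangle$. The stabiliser of $\langle x^2\rangle$ in $B$ acts trivially on $\langle x^2,xy\rangle/\langle x^2\rangle$, and so fixes $M$. These maximals therefore form $N$ orbits of length $q+1$. Altogether,
\[
m=\left(\frac12+\frac{q^{d-1}-1}{q^2-1}\right)\prod_{i=1}^{d-1}(q^i+1).
\]
\end{remark}

\begin{remark}[The count is exact for $d=2$]\label{rem:sharp}
Let $d=2$, so that $2m=q+3$, and let $H$ be a $B$-invariant hemisystem. By Remark \ref{rem:count} there are two regular $B$-orbits on lines, and they form one $A$-orbit. Together they contain more than half of all lines, so exactly one of them lies in $H$.

Every other $A$-orbit contains a line $\langle x^2,xy+u\rangle$ with $u\in U$. This line and $\langle y^2,xy+u\rangle$ are the only lines on $P=\langle xy+u\rangle$ that meet $W$. The substitution $x\leftrightarrow y$ lies in $A\setminus B$, fixes $P$, and interchanges these two lines. It also interchanges the two regular orbits, so $H$ contains half of the remaining lines on $P$. Hence $H$ contains exactly one of the two lines. It follows that $H$ is one of the $2^m$ hemisystems of Lemma \ref{lem:AB}.
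\end{remark}

\begin{remark}[The exponent cannot be $2m$]
There are only $2^{2m}$ sets of maximals invariant under $B$, and the empty set is one of them, so $B$ never preserves $2^{2m}$ hemisystems. Nor does it help to count hemisystems preserved by any group isomorphic to $B$. Take $d=2$ and $q=p\ge7$ prime, and let $S\cong\PSL_2(p)$ be a subgroup of the automorphism group $\mathrm{SO}_5(p)$. As $S$ has two generators and $|\mathrm{SO}_5(p)|<p^{10}$, there are fewer than $p^{20}$ choices for $S$.

In characteristic $p$, a faithful module of dimension at most $p-2$ for a finite group with no nontrivial normal $p$-subgroup is completely reducible \cite{Guralnick}. Also, the simple $\F_p\mathrm{SL}_2(p)$-modules are the spaces of binary forms of degree less than $p$, and those of even degree are the simple $S$-modules. So either $S$ is irreducible on $V$, or $S=\Omega(W')$ for a decomposition $V=W'\perp U'$ with $\dim W'=3$.

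If $U'$ is elliptic, then $S$ is conjugate to $B$ and preserves $2^{(p+3)/2}$ hemisystems, by Remark \ref{rem:sharp}. If $U'$ is hyperbolic, then $S$ is transitive on the lines through a point of the quadric in $U'$, and preserves no hemisystem. If $S$ is irreducible, identify the lines of $\Q(4,p)$ with the points of $\mathrm{PG}(3,p)$ using $\Omega_5(p)\cong\mathrm{PSp}_4(p)$. The preimage of $S$ in $\mathrm{Sp}_4(p)$ is then also irreducible, so it is $\mathrm{SL}_2(p)$ acting on binary cubic forms. The corresponding group $\mathrm{PGL}_2(p)$ has five orbits on points \cite[Chapter 21]{Hirschfeld}, so $S$ has at most ten orbits on lines.

Thus at most $p^{20}\max\{2^{(p+3)/2},2^{10}\}$ hemisystems of $\Q(4,p)$ admit $\PSL_2(p)$. For large $p$ this is less than $2^{p+3}=2^{2m}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP} J.~Bamberg, M.~Law and T.~Penttila, Tight sets and $m$-ovoids of generalised quadrangles, \emph{Combinatorica} 29 (2009), 1--17.

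\bibitem{BLS} J.~Bamberg, M.~Lee and E.~Swartz, A note on relative hemisystems of Hermitian generalised quadrangles, arXiv:1504.03435.

\bibitem{Bayens} L.~Bayens, \emph{Hyperovals, Laguerre planes and hemisystems -- an approach via symmetry}, PhD thesis, Colorado State University, 2013.

\bibitem{CDG} P.~J. Cameron, P.~Delsarte and J.-M. Goethals, Hemisystems, orthogonal configurations, and dissipative conference matrices, \emph{Philips J. Res.} 34 (1979), 147--162.

\bibitem{CMPS} A.~Cossidente, G.~Marino, F.~Pavese and V.~Smaldore, On regular systems of finite classical polar spaces, arXiv:2103.09336.

\bibitem{CPa} A.~Cossidente and F.~Pavese, Hemisystems of $\Q(6,q)$, $q$ odd, \emph{J. Combin. Theory Ser. A} 140 (2016), 112--122.

\bibitem{CPe} A.~Cossidente and T.~Penttila, Hemisystems on the Hermitian surface, \emph{J. London Math. Soc.} 72 (2005), 731--741.

\bibitem{Guralnick} R.~M. Guralnick, Small representations are completely reducible, \emph{J. Algebra} 220 (1999), 531--541.

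\bibitem{Hirschfeld} J.~W.~P. Hirschfeld, \emph{Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

\bibitem{LN} J.~Lansdown and A.~C. Niemeyer, A family of hemisystems on the parabolic quadrics, \emph{J. Combin. Theory Ser. A} 175 (2020), 105280; arXiv:1908.08886.

\bibitem{Segre} B.~Segre, Forme e geometrie hermitiane, con particolare riguardo al caso finito, \emph{Ann. Mat. Pura Appl.} 70 (1965), 1--201.

\bibitem{Taylor} D.~E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
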